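\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Qm}{{Q^+}}
\newcommand{\Id}{\operatorname{Id}}

\title{A short proof of the integrability theorem\\ for periodic non-autonomous Lyness recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cima, Gasull and Ma\~nosa proved that for every $k\ne5$ there are rationally
integrable recurrences $x_{n+2}=(a_n+x_{n+1})/x_n$, with positive coefficients
of primitive period $k$ and high rank, whose solutions are persistent and
either periodic or dense in at most $k$ intervals. We give a short,
self-contained proof based on a telescoping identity, convexity and a scaling
symmetry. It shows in addition that the $k$ coefficients can be taken all
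different for every $k\ne5$, and that the conclusion holds for arbitrary
coefficients when $k\in\{1,2,3,6\}$. The same identity gives a short proof of
their classification of invariants, under a hypothesis that cannot be omitted.
\end{abstract}

\noindent{\sl Mathematics Subject Classification:} \texttt{39A20, 39A23, 39A36}

\noindent{\sl Keywords:} Lyness recurrence, periodic difference equations,
rational first integrals, convexity, circle rotations.

\section{Introduction and main results}

The Lyness equation $x_{n+2}=(a+x_{n+1})/x_n$ is well understood, both
dynamically (\cite{BR,BC}) and geometrically (\cite{D}). Its versions with
periodic coefficients have been studied by means of invariants
(\cite{CGM12,CGM,FJL,KN}), through the growth of degrees (\cite{CZ}) and in
connection with discrete Painlev\'e equations (\cite{GRW,HI}).

We consider the recurrence
\begin{equation}\label{eq}
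x_{n+2}=\frac{a_n+x_{n+1}}{x_n},\qquad x_1,x_2>0,
\end{equation}
where $\{a_n\}_{n\ge1}$ is a sequence of positive numbers with primitive period
$k$. Our aim is to give a simple proof of the main integrability theorem of
Cima, Gasull and Ma\~nosa, \cite[Thm.~19]{CGM}, in a stronger form. (We follow
the numbering of the arXiv version of \cite{CGM}.) After fixing the terminology,
we state the results and the three tools on which they rest.

\subsection{Notations and definitions}

We identify $\{a_n\}$ with the {\it cycle} $(a_1,\ldots,a_k)$. Its {\it rank} is
the number of different values that it takes. On the open quadrant
$\Qm=\{x>0,\,y>0\}$ we define
\[
F_a(x,y)=\Big(y,\frac{a+y}{x}\Big),\qquad
F_{[k]}=F_{a_k}\circ\cdots\circ F_{a_1}.
\]
We call $F_{[k]}$ the {\it composition map} of the list $(a_1,\ldots,a_k)$. It
sends $(x_1,x_2)$ to $(x_{k+1},x_{k+2})$.

A {\it first integral} of $F_{[k]}$ is a non-constant function $H$ with
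$H\circ F_{[k]}=H$. We call it a {\it positive integral} if it is a Laurent
polynomial in $x,y$ with non-negative coefficients, and the coefficients of
$x$, $1/x$, $y$ and $1/y$ are positive. An {\it invariant} of \eqref{eq} is a
function $V(x,y,n)$ such that $V(x_n,x_{n+1},n)$ is independent of $n$ along
every solution.

We say that a sequence $\{a_n\}$ of primitive period $k$ is {\it tame} if:
\begin{enumerate}[(a)]
\item $F_{[k]}$ is {\it rationally integrable}, that is, it has a rational first
integral;
\item \eqref{eq} is {\it persistent}, that is, each solution stays in a compact
subset of $(0,\infty)$;
\item each solution either is periodic, with period a multiple of $k$, or
densely fills at most $k$ disjoint intervals of $(0,\infty)$.
\end{enumerate}

\subsection{Main results}

\begin{teo}\label{main}
\begin{enumerate}[(i)]
\item Every sequence of primitive period $k\in\{1,2,3,6\}$ is tame.
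\item For every $k\ne5$ there are tame sequences of primitive period $k$ and
rank $k$.
\item For $7\le k\le14$ there are also tame sequences of primitive period $k$
with the ranks of Table~1.
\end{enumerate}
\end{teo}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $7$ & $8$ & $9$ & $10\le k\le14$\\
\hline
Rank & $3$ & $4$ & $5$ & $k-5$\\
\hline
\end{tabular}

\smallskip
Table 1. The ranks stated in \cite{CGM} for $7\le k\le 14$.
\end{center}

Theorem 19 of \cite{CGM} consists of item (ii) for $k\le4$, $k=6$ and $k\ge15$,
together with item (iii). Item (i) was known for $k\le3$, see \cite{CGM12}. For
$k=6$, property (c) was obtained in \cite[Prop.~17]{CGM} only when the first
integral has a single critical point.

The proof in \cite{CGM} finds the first integrals by equating the coefficients
of 31 monomials. For the dynamics it relies on \cite{CGM12}, where critical
points and Hessians are studied separately for $k=2$ and $k=3$ by long
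computations, some of them taken from \cite{KN}. Longer cycles are then assembled
according to the residue of $k$ modulo 5. Below, the integral is verified in two
lines, no critical point is computed, and one construction gives rank $k$ for all
$k\ge6$. No earlier result on \eqref{eq} is assumed.

Our second result explains the role of the periods $1,2,3,6$. It is not needed
for Theorem~\ref{main}, and in it $\{a_n\}$ is not assumed to be periodic.

\begin{teo}\label{conv}
Let $\{a_n\}$ be positive numbers with $a_{n+1}\ne a_na_{n+2}$ for all $n$. Then
\eqref{eq} has a non-constant invariant of the form
\begin{equation}\label{form}
V(x,y,n)=\frac{\Phi_n(x,y)}{xy},\qquad \Phi_n\in\R[x,y],
\end{equation}
if and only if $a_{n+6}=a_n$ for all $n$. In this case the invariant is unique,
up to an additive and a multiplicative constant.
\end{teo}

In particular, invariants of the form \eqref{form} exist for all cycles of
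primitive period $k$ exactly when $k\in\{1,2,3,6\}$. For $\deg\Phi_n\le4$, the
necessity of $a_{n+6}=a_n$ is stated in \cite[Thm.~3]{CGM} without the hypothesis
$a_{n+1}\ne a_na_{n+2}$. The example at the end of the paper shows that this
hypothesis cannot be omitted. We do not treat the results of \cite{CGM} on
non-persistence, meromorphic non-integrability and numerical chaos.

\subsection{Main tools}

The first tool produces the integrals.

\begin{propo}\label{ident}
For any positive $\{a_n\}$ and any solution of \eqref{eq}, set
\[
I_n=x_nx_{n+3}+a_{n+2}x_n+a_{n+3}x_{n+1}+a_{n+4}x_{n+2}+a_{n+5}x_{n+3}.
\]
Then
\begin{equation}\label{tel}
I_{n+1}-I_n=(a_{n+6}-a_n)\,x_{n+4}.
\end{equation}
If $k$ divides $6$, then $I_1$, as a function of $(x_1,x_2)$, is a positive
integral of $F_{[k]}$.
\end{propo}

The function $I_1-1$ is the first integral found in \cite[Cor.~4]{CGM}. What makes
the verification short is writing it through four consecutive terms. The relation
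between five terms that we use for this is, after a change of variables, one of
the derivative Lyness mappings of \cite[Sec.~4]{GRW}.

The second tool gives the dynamics.

\begin{propo}\label{convex}
If $\{a_n\}$ has primitive period $k$ and $F_{[k]}$ has a positive integral, then
$\{a_n\}$ is tame.
\end{propo}

Its proof joins two known ideas. A Laurent polynomial with positive coefficients
is convex in logarithmic coordinates; see Galkin \cite{G}, who credits Mikhalkin
for the argument. An area preserving map commutes with the Hamiltonian flow of a
first integral; this is the idea used for Lyness maps in \cite{CGM08,CGM12,CGM}.

The third tool produces long cycles. For $w=(s,t)\in\R^2$ put
\[
S_w(x,y)=(e^sx,\,e^ty),\qquad Tw=(t,\,t-s).
\]
For $a>0$ and $1\le\ell\le5$, let $B_\ell(a,w)$ be the list formed by the first
$\ell$ of the numbers
\[
ae^{t},\quad ae^{t-s},\quad ae^{-s},\quad ae^{-t},\quad ae^{s-t}.
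\]

\begin{propo}\label{scal}
The composition map of $B_\ell(a,w)$ is $S_{T^\ell w}\circ F_a^\ell\circ S_{-w}$.
In particular, that of $B_5(1,w)$ is the scaling $S_{T^4w}$.
\end{propo}

This expresses the known gauge freedom of \eqref{eq}, see \cite[Sec.~3]{GRW}. The
lists $B_5(1,w)$ are already used in \cite{CGM}, where their scalings are made to
cancel one another. We let the list $B_\ell(a,w)$ absorb them instead, so that
they can be chosen freely.

Section~\ref{pre} recalls two elementary facts and Section~\ref{tools} proves the
three propositions. Theorems~\ref{main} and~\ref{conv} are proved in
Sections~\ref{ri} and~\ref{inv}, respectively.

\section{Preliminary results}\label{pre}

Both parts of the following lemma are classical.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item $F_1^5=\Id$.
\item In the coordinates $(u,v)=(\log x,\log y)$, every composition map is a
diffeomorphism of $\R^2$ that preserves $du\wedge dv$.
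\end{enumerate}
\end{lem}

\begin{proof}
(i) The functions
\begin{equation}\label{five}
r_1=x,\quad r_2=y,\quad r_3=\frac{1+y}{x},\quad r_4=\frac{1+x+y}{xy},\quad
r_5=\frac{1+x}{y}
\end{equation}
satisfy $r_ir_{i+2}=1+r_{i+1}$, with indices modulo 5.

(ii) The map $F_a$ becomes $(u,v)\mapsto(v,\log(a+e^v)-u)$, which is bijective and
has Jacobian determinant $1$.
\end{proof}

\section{Proof of the main tools}\label{tools}

\begin{proof}[Proof of Proposition~\ref{ident}]
By \eqref{eq}, both $x_{n+4}(a_n+x_{n+1})$ and $x_n(a_{n+2}+x_{n+3})$ are equal to
$x_nx_{n+2}x_{n+4}$. Hence
\[
I_{n+1}-I_n=x_{n+4}(a_{n+6}+x_{n+1})-x_n(a_{n+2}+x_{n+3})=(a_{n+6}-a_n)x_{n+4}.
\]
If $(x_1,x_2)=(x,y)$, then $x_3=(a_1+y)/x$ and $x_4=(a_1+a_2x+y)/(xy)$. So
$I_1=H(x,y)$, where
\begin{equation}\label{H}
H(x,y)=a_3x+a_4y+a_5\,\frac{a_1+y}{x}+(x+a_6)\,\frac{a_1+a_2x+y}{xy}.
\end{equation}
This Laurent polynomial has non-negative coefficients and contains $x$, $1/x$, $y$
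and $1/y$. If $k$ divides $6$, then $I_{k+1}=I_1$ by \eqref{tel}, while
$I_{k+1}=H(x_{k+1},x_{k+2})$ by periodicity. Thus $H\circ F_{[k]}=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{convex}]
Property (a) holds by assumption. Let $H$ be the positive integral, and write
\[
h(u,v)=H(e^u,e^v)=\sum c_{ij}\,e^{iu+jv},\qquad c_{ij}\ge0.
\]
Every term is convex and non-negative. The terms in $e^{\pm u}$ and $e^{\pm v}$
make the Hessian of $h$ positive definite and make $h$ tend to $+\infty$ at
infinity. So $h$ has a single critical point $p$, its minimum. Every level set
$\Gamma\ne\{p\}$ meets each ray from $p$ exactly once, transversally, and is
therefore a smooth simple closed curve.

Let $G$ be the map $F_{[k]}$ in the coordinates $(u,v)$. Since it preserves $h$, it
fixes $p$ and maps each $\Gamma$ to itself. It also preserves $du\wedge dv$, so it
preserves the Hamiltonian vector field $(h_v,-h_u)$ and commutes with its flow
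$\varphi_t$. This field is tangent to $\Gamma$ and has no zeros on it, so $\Gamma$
is a periodic orbit of the flow. Choose $q\in\Gamma$ and write
$G(q)=\varphi_\tau(q)$. Then $G(\varphi_t(q))=\varphi_{t+\tau}(q)$ for all $t$, that
is, $G$ acts on $\Gamma$ as a rotation. Consequently, every orbit of $F_{[k]}$ is
either periodic or dense in a simple closed curve $K\subset\Qm$.

For $1\le j\le k$, let $\pi_j$ be the first component of
$F_{a_{j-1}}\circ\cdots\circ F_{a_1}$, with $\pi_1(x,y)=x$. It is positive and
continuous on $\Qm$, and
\[
x_{j+nk}=\pi_j\big(F_{[k]}^n(x_1,x_2)\big),\qquad n\ge0.
\]
If the orbit of $(x_1,x_2)$ is periodic, so is $\{x_n\}$. Its period is also a period
of $a_n=x_nx_{n+2}-x_{n+1}$, and hence a multiple of $k$. Otherwise, the closure of
$\{x_n\}$ is $\pi_1(K)\cup\cdots\cup\pi_k(K)$. Each $\pi_j(K)$ is a compact interval of
$(0,\infty)$. It is not a point, because a simple closed curve cannot lie in a vertical
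line. Merging the intervals that meet, we get at most $k$ disjoint ones. This proves
(b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scal}]
For $w=(s,t)$ we have
\[
F_{ae^t}(e^sx,e^ty)=\Big(e^ty,\;e^{t-s}\,\frac{a+y}{x}\Big),
\qquad\text{that is,}\qquad
F_{ae^t}=S_{Tw}\circ F_a\circ S_{-w}.
\]
The second coordinates of $w,Tw,\ldots,T^4w$ are $t,\ t-s,\ -s,\ -t,\ s-t$. So the $j$-th
entry of $B_\ell(a,w)$ gives the map $S_{T^jw}\circ F_a\circ S_{-T^{j-1}w}$, and the
composition telescopes. The last assertion follows from $F_1^5=\Id$ and
$T^5w-w=(-t,s-t)=T^4w$.
\end{proof}

\section{Rational integrability and associated dynamics}\label{ri}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{convex}, it is enough to exhibit a positive integral in each case.

(i) This is Proposition~\ref{ident}. In particular, each $F_a$ has a positive integral
$H_a$. It follows that every map
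\begin{equation}\label{model}
S_w\circ F_a^\ell\circ S_{-w}
\end{equation}
has one too, namely $H_a\circ S_{-w}$.

\smallskip
(ii) A cycle of length $k$ and rank $k$ has primitive period $k$. The cases $k\le3$ follow
from (i). For $k=4$ we take the cycle $(4,2,\frac12,\frac14)=B_4(1,(\log2,\log4))$, which
appears in \cite[Cor.~14]{CGM}. Since $F_1^4(x,y)=F_1^{-1}(x,y)=((1+x)/y,\,x)$,
Proposition~\ref{scal} gives
\[
F_{[4]}(x,y)=\Big(\frac{2+x}{2y},\,\frac x4\Big).
\]
This is the map \eqref{model} with $a=1$, $\ell=4$ and $S_w(x,y)=(2x,y/2)$.

Now let $k\ge6$ and write $k=\ell+5m$, with $1\le\ell\le5$ and $m\ge1$. The eigenvalues of $T$
are primitive sixth roots of unity, so $\Id-T^\ell$ is invertible. Given any
$w_1,\ldots,w_m\in\R^2$, define $w$ by
\begin{equation}\label{w}
w=T^\ell w+T^4(w_1+\cdots+w_m).
\end{equation}
For any $a>0$, consider the cycle obtained by concatenating
\begin{equation}\label{cycle}
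B_\ell(a,w),\quad B_5(1,w_1),\quad\ldots,\quad B_5(1,w_m).
\end{equation}
By Proposition~\ref{scal} and \eqref{w}, its composition map is
\[
F_{[k]}=S_{T^4(w_1+\cdots+w_m)}\circ S_{T^\ell w}\circ F_a^\ell\circ S_{-w}
=S_w\circ F_a^\ell\circ S_{-w},
\]
which has a positive integral.

It remains to make the entries different. The logarithms of the last $5m$ entries are pairwise
different linear forms in $(w_1,\ldots,w_m)$. So are the $\ell$ numbers
$\log(a_1/a),\ldots,\log(a_\ell/a)$, because the linear map $(w_1,\ldots,w_m)\mapsto w$ is onto.
Hence, for $(w_1,\ldots,w_m)$ outside finitely many hyperplanes, neither group has a repetition.
Taking $a$ large, the first $\ell$ entries exceed all the others, and the rank is $k$.

\smallskip
(iii) For $11\le k\le14$ we have $m=2$. The same argument with $w_1=w_2$ gives rank
$\ell+5=k-5$. For $k=10$, equation \eqref{w} reads $w=-w_1$. With $w=(0,\log 2)$ and $a=4$, the
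cycle \eqref{cycle} is
\[
\big(8,8,4,2,2,\tfrac12,\tfrac12,1,2,2\big),
\]
of rank $5$. For $k=7,8,9$ we append five ones, as in \cite{CGM}, to the cycles $(2,3)$,
$(2,3,4)$ and $(4,2,\frac12,\frac14)$. This does not change the composition maps, and the ranks
become $3$, $4$ and $5$. In each cycle of this paragraph some value occurs only once, so the
primitive period is $k$.
\end{proof}

\begin{nota}
The proof of Proposition~\ref{convex} shows that the function \eqref{H} has exactly one critical
point in $\Qm$ for all positive $a_1,\ldots,a_6$. This confirms the expectation expressed in
\cite[Rem.~18]{CGM}.
\end{nota}

\section{Classification of the invariants}\label{inv}

\begin{proof}[Proof of Theorem~\ref{conv}]
If $a_{n+6}=a_n$ for all $n$, then $I_n$ is an invariant by \eqref{tel}. It has the form
\eqref{form}, by \eqref{H} with shifted indices.

Conversely, let $V_n=V(\cdot,\cdot,n)$ be an invariant of the form \eqref{form}. Fix $n\ge1$ and
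take $x=x_{n+1}$ and $y=x_{n+2}$ as independent variables. Then
\begin{align*}
x_n&=\frac{a_n+x}{y}, & x_nx_{n+3}-1&=\frac{a_{n+1}x+a_ny+a_na_{n+1}}{xy},\\
x_{n+3}&=\frac{a_{n+1}+y}{x}, & x_{n+4}&=\frac{a_{n+2}x+y+a_{n+1}}{xy}.
\end{align*}
The two functions on the right are not proportional, because $a_{n+1}\ne a_na_{n+2}$. They contain
none of the monomials $1,x,y,x/y,y/x$, which distinguish $1,x,y,x_n,x_{n+3}$ from one another. Hence
\begin{equation}\label{indep}
1,\ x_n,\ \ldots,\ x_{n+4},\ I_n\quad\text{are linearly independent.}
\end{equation}

We claim that $V_{n+1}(x,y)$ is a linear combination of the six functions
$1,x_n,\ldots,x_{n+3}$ and $x_nx_{n+3}$. Write $V_{n+1}=\sum_{i\ge-1}p_i(y)x^i$. By invariance,
\[
V_{n+2}(y,z)=\sum_{i\ge-1}p_i(y)\,(a_{n+1}+y)^i\,z^{-i}.
\]
Since $yzV_{n+2}$ is a polynomial, $V_{n+1}$ has degree at most one in $x$, and its coefficient of
$1/x$ vanishes at $y=-a_{n+1}$. Using $V_n$ in the same way, $V_{n+1}$ has degree at most one in $y$,
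and its coefficient of $1/y$ vanishes at $x=-a_n$. The degree bound also holds for $V_{n+2}$, so
$p_1(y)(a_{n+1}+y)$ has degree at most one and $V_{n+1}$ has no term in $xy$. Subtracting a
combination of the six functions, we can remove the monomials $1/(xy)$, $x/y$, $y/x$, $x$, $y$ and
$1$, which leaves $\alpha/x+\beta/y$. The six functions satisfy both vanishing conditions, so this
remainder does too. Thus $\alpha=\beta=0$, proving the claim.

We can therefore write
\[
V_{n+1}=\lambda_nI_n+c_n+\sum_{j=n}^{n+3}c_{n,j}\,x_j .
\]
Equate the expressions for $n$ and $n+1$, and use \eqref{tel} and \eqref{indep}. We find that
$\lambda_n=\lambda$ and $c_n=c$ do not depend on $n$, that $c_{n,n}=0$, and that $c_{n,j}=c_{n+1,j}$
for $n<j\le n+3$. So $c_{n,j}=c_{j,j}=0$ and the invariant is $\lambda I_n+c$. It is not constant, so
$\lambda\ne0$, and \eqref{tel} gives $a_{n+6}=a_n$.
\end{proof}

\subsection*{A final remark}

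The hypothesis of Theorem~\ref{conv} cannot be dropped. Take the cycle $(a,a,1,1,1,1,1)$ with
$a\ne1$, whose primitive period is $7$. By \eqref{H} and \eqref{five}, the map $F_a$ has the first
integral
\[
W=\frac{H_a-1}{a}=r_1+r_2+r_3+a\,r_4+r_5 .
\]
Set $V_1=V_2=W$ and $V_{3+j}=W\circ F_1^{-j}$ for $0\le j\le4$, and extend with period $7$. Since
$F_1^5=\Id$, this is an invariant of \eqref{eq}. As $F_1$ permutes the functions $r_i$, each $V_n$ is a
combination of them with positive coefficients. So $V_n=\Phi_n/(xy)$, where $\Phi_n$ has positive
coefficients on the same seven monomials $1,x,y,x^2,y^2,x^2y,xy^2$ as the invariants of \cite{CGM},
although $\{a_n\}$ is not $6$-periodic. Theorem~3 and Corollary~4(i) of \cite{CGM} should therefore be
read as statements about generic parameters.

\begin{thebibliography}{99}

\bibitem{BR} G. Bastien, M. Rogalski. Global behavior of the solutions of Lyness' difference equation
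$u_{n+2}u_n=u_{n+1}+a$. J. Difference Equ. Appl. 10 (2004), 977--1003.

\bibitem{BC} F. Beukers, R. Cushman. Zeeman's monotonicity conjecture. J. Differential Equations 143
(1998), 191--200.

\bibitem{CGM08} A. Cima, A. Gasull, V. Ma\~nosa. Studying discrete dynamical systems through
differential equations. J. Differential Equations 244 (2008), 630--648.

\bibitem{CGM12} A. Cima, A. Gasull, V. Ma\~nosa. On 2- and 3-periodic Lyness difference equations.
J. Difference Equ. Appl. 18 (2012), 849--864. arXiv:0912.5031.

\bibitem{CGM} A. Cima, A. Gasull, V. Ma\~nosa. Integrability and non-integrability of periodic
non-autonomous Lyness recurrences. Dyn. Syst. 28 (2013), 518--538. arXiv:1012.4925.

\bibitem{CZ} A. Cima, S. Zafar. Integrability and algebraic entropy of $k$-periodic non-autonomous
Lyness recurrences. J. Math. Anal. Appl. 413 (2014), 20--34.

\bibitem{D} J. J. Duistermaat. {\it Discrete Integrable Systems: QRT Maps and Elliptic Surfaces.}
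Springer, New York, 2010.

\bibitem{FJL} J. Feuer, E. J. Janowski, G. Ladas. Invariants for some rational recursive sequences with
periodic coefficients. J. Difference Equ. Appl. 2 (1996), 167--174.

\bibitem{G} S. Galkin. The conifold point. arXiv:1404.7388 (2014).

\bibitem{GRW} B. Grammaticos, A. Ramani, R. Willox. Deautonomising the Lyness mapping.
arXiv:2603.24871 (2026).

\bibitem{HI} A. N. W. Hone, R. Inoue. Discrete Painlev\'e equations from Y-systems. J. Phys. A 47
(2014), 474007. arXiv:1405.5379.

\bibitem{KN} M. R. S. Kulenovi\'c, Z. Nurkanovi\'c. Stability of Lyness' equation with period-three
coefficient. Radovi Matemati\v{c}ki 12 (2004), 153--161.

\end{thebibliography}

\end{document}
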